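# Laplace approximation for Gaussian rough differential equations with arbitrary minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small-noise Laplace asymptotics for a rough differential equation whose driver has its $k$th level in the Wiener chaoses of order at most $k$. This includes lifts of fractional Brownian motion for every Hurst parameter $H\in(0,1)$. With no assumption on the set of minimizers or on the Hessian, we reduce the expectation, to every order, to a finite-dimensional Laplace integral. For real-analytic data we obtain a complete expansion in rational powers and logarithms, with an optimal bound on the power of the logarithm.

## 1. Introduction

In Lyons' theory [Ly], the solution of a differential equation is a continuous function of the driving path and its iterated integrals. This makes the theory well suited to small-noise problems for processes that are not semimartingales. The standard example is fractional Brownian motion (fBM), which has a canonical lift when $H>1/4$ (Coutin–Qian [CQ]).

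For a random rough path $X$, consider the rough differential equation (RDE)

$$dY^\varepsilon_t=\sigma(Y^\varepsilon_t)\,\varepsilon\,dX_t+\beta(\varepsilon,Y^\varepsilon_t)\,dt,\qquad Y_0^\varepsilon=0,\tag{1.1}$$

and the expectation

$$J(\varepsilon)=\mathbb E\big[G(Y^\varepsilon)\exp(-F(Y^\varepsilon)/\varepsilon^2)\big].$$

For fBM with $1/4<H<1/2$, Inahama [In, Theorem 2.1] proved that

$$J(\varepsilon)=e^{-a/\varepsilon^2-c/\varepsilon}\big(\alpha_0+\dots+\alpha_m\varepsilon^m+O(\varepsilon^{m+1})\big).\tag{1.2}$$

He assumed that the associated action has exactly one minimizer and that its Hessian there is nondegenerate.

The purpose of this paper is to remove both assumptions, together with the restriction on $H$. Theorem 2.1 shows that, whatever the minimizers are, $J(\varepsilon)$ is a finite-dimensional Laplace integral with an amplitude that expands in powers of $\varepsilon$. Theorem 2.2 gives the complete expansion of $J(\varepsilon)$ for analytic data. It contains logarithms and exponential factors of fractional order, which are absent from (1.2). Examples show that both occur and that analyticity cannot be replaced by smoothness.

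Expansions of the form (1.2) for diffusions are due to Azencott [Az] and Ben Arous [BA]. Aida [Ai] and Inahama–Kawabi [IK] brought rough paths to the problem. After [In], Yang–Xu–Pei [YXP] treated a mixture of fBM and Brownian motion. Friz–Klose [FK] treated the generalized parabolic Anderson model, and pointed out that their method extends [In] to the Gaussian rough paths of [FV2]. These two later works retain a unique nondegenerate minimizer.

Reduction to finite dimensions at a degenerate minimum is a classical idea. See Ellis–Rosen [ER] for Gaussian integrals and Kusuoka–Stroock [KS] for a class of Wiener functionals. Manifolds of minimizers and degenerate minimizers also appear in heat kernel asymptotics [IT, BBN]. The use of resolution of singularities for a fixed analytic phase is classical as well [At, AGV], but the phase here depends on $\varepsilon$. To our knowledge, neither of Inahama's assumptions had been removed for (1.1) driven by fBM with $H<1/2$, and the range $H\le1/4$ had not been treated.

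Section 2 states the results. Section 3 introduces linear coordinates in which the Itô map is smooth. Section 4 studies shifts of Wiener polynomials. Section 5 proves the reduction, Section 6 derives the expansions, and Section 7 gives the examples.

**Remark 1.1.** When $H\le1/4$ and the dimension is at least two, fBM has no canonical lift, and not even a local square-integrable one [CF]. Our results hold for each lift in the class defined below. The action then depends on the lift chosen.

## 2. Statement of main results

### 2.1. Assumptions and main results

Let $(\mathcal W,\mathcal H,\mu)$ be an infinite-dimensional abstract Wiener space with generic element $w$. Write $|h|$ for the norm of $\mathcal H$, and $\mathcal P_k$ for the sum of the Wiener chaoses of order at most $k$. The time interval is $[0,1]$.

Let $p_0\ge1$ and $N=[p_0]$. A *polynomial rough path* is a random continuous weakly geometric $p_0$-rough path $X=(X^1,\dots,X^N)$ in $\mathbb R^d$ such that every coordinate of $X^k_{s,t}$ belongs to $\mathcal P_k$.

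The lifts of [CQ] and [FV2] are polynomial, since they are limits of lifts of piecewise linear approximations. So is the Nualart–Tindel lift [NT] of fBM for $H<1/2$. Remark 3.4 gives a direct construction for every $H\in(0,1)$.

Fix a polynomial rough path $X$. In (1.1), $\varepsilon X$ means $(\varepsilon^kX^k)_k$, and $Y^\varepsilon$ is the $\mathbb R^n$-valued solution path. We assume:

**(A1)** $\sigma\in C_b^\infty(\mathbb R^n,\mathrm{Mat}(n,d))$ and $\beta\in C_b^\infty(\mathbb R\times\mathbb R^n,\mathbb R^n)$. The functions $F,G$ are defined on $C_0^{p'\text{-var}}(\mathbb R^n)$ for some $p'>p_0$. The function $F$ is continuous and bounded below, and $G$ is bounded and Borel.

We shall see that for each $h\in\mathcal H$ the limit in probability

$$\Psi(h)=\lim_{\varepsilon\searrow0}Y^\varepsilon(w+h/\varepsilon)$$

exists and is nonrandom. We shall also see that the action

$$\Lambda(h)=F(\Psi(h))+|h|^2/2$$

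attains its minimum $a$ on a nonempty compact set $K\subset\mathcal H$. The second assumption involves an integer $m\ge0$.

**(A2)** On a neighborhood of $\Psi(K)$, $F$ is of class $C^{m+3}$ and $G$ is of class $C^{m+1}$ in the Fréchet sense.

For $h$ near $K$, the quotient $\varepsilon^{-1}\{F(Y^\varepsilon(w+h/\varepsilon))-F(\Psi(h))\}$ converges in probability to a Gaussian variable. Let $\Lambda_1(h)$ be its mean, and put

$$c=\min_K\Lambda_1,\qquad \nu=\max_{h\in K}\dim\ker\nabla^2\Lambda(h).$$

The number $\nu$ will turn out to be finite. For the canonical lift of fBM, $\Psi(h)$ solves the Young equation $dy=\sigma(y)\,dh+\beta(0,y)\,dt$, and $\Lambda_1$ is the quantity $\nabla F(\phi^0)\langle\theta^1\rangle$ of [In, Section 6.2].

**Theorem 2.1.** *Assume (A1) and (A2). There exist a subspace $E\subset\mathcal H$ of finite dimension $D$, a bounded open set $U\subset E$, a $C^{m+2}$ embedding $\gamma:\overline U\to\mathcal H$ with $K\subset\gamma(U)$, and functions $a_j\in C^{m+1-j}(\overline U)$ such that, as $\varepsilon\searrow0$,*

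$$J(\varepsilon)=\frac1{(2\pi\varepsilon^2)^{D/2}}\int_U\exp\Big(-\frac{\Lambda(\gamma(x))}{\varepsilon^2}-\frac{\Lambda_1(\gamma(x))}{\varepsilon}\Big)\Big(\sum_{j=0}^m\varepsilon^ja_j(x)+O(\varepsilon^{m+1})\Big)dx.\tag{2.1}$$

*The error term is uniform in $x$, and $a_0$ is the product of $G\circ\Psi\circ\gamma$ and a strictly positive function. If $F$ and $G$ are $C^\infty$ near $\Psi(K)$, the same $E,U,\gamma,a_j$ serve for every $m$.*

**Theorem 2.2.** *Assume (A1). Suppose that $F$ is real-analytic and $G$ is $C^\infty$ near $\Psi(K)$. Suppose also that $\sigma$ and $\beta$ are real-analytic near the points $\Psi(h)_t$ and $(0,\Psi(h)_t)$, respectively, for $h\in K$ and $t\in[0,1]$. Then there are an integer $q\ge1$ and constants $c_j,\alpha_{j,l}$ such that, for every integer $M\ge0$,*

$$J(\varepsilon)=\exp\Big(-\frac a{\varepsilon^2}-\frac c\varepsilon+\sum_{j=1}^{q-1}\frac{c_j}{\varepsilon^{j/q}}\Big)\,\varepsilon^{-\nu}\Big(\sum_{j=0}^{Mq}\ \sum_{l=0}^{(\nu-1)^+}\alpha_{j,l}\,\varepsilon^{j/q}(\log\varepsilon)^l+o(\varepsilon^M)\Big).\tag{2.2}$$

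*The exponential factor does not depend on $G$, and all $c_j$ vanish if $\Lambda_1=0$ near $K$. If $G>0$ on $\Psi(K)$, then $\alpha_{j,l}\neq0$ for some $j\le\nu q$ and some $l$.*

For a nondegenerate manifold of minimizers, analyticity is unnecessary.

**Corollary 2.3.** *Assume (A1) and (A2). Suppose that $K$ is a smooth submanifold of dimension $\nu$, and that $\ker\nabla^2\Lambda(h)=T_hK$ for all $h\in K$. Then there are continuous functions $b_j$ on $K$ such that*

$$J(\varepsilon)=\varepsilon^{-\nu}e^{-a/\varepsilon^2}\int_Ke^{-\Lambda_1(h)/\varepsilon}\Big(\sum_{j=0}^m\varepsilon^jb_j(h)+O(\varepsilon^{m+1})\Big)\mathrm{vol}(dh).$$

When $K$ is a point, this is (1.2), now for every polynomial rough path. The numbers of derivatives are those of [In], except that we take the highest derivatives to be continuous where [In] takes them to be bounded.

**Remark 2.4.** The boundedness of $\sigma$, $\beta$ and their derivatives can be replaced by nonexplosion of the deterministic equation for $\Psi(h)$. See Remark 5.1.

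### 2.2. Outline of the proof

We first write $Y^\varepsilon$ as a smooth function of a Wiener polynomial with values in a Banach space. This replaces the Young translation of rough paths, which is unavailable in our generality.

We then condition on the first $D$ Gaussian coordinates. For large $D$, the action is strictly convex in the remaining coordinates near $K$. Moreover, the Taylor remainder in those coordinates has exponential moments of as high an order as we need. All possible degeneracy is thus confined to the first $D$ coordinates. For analytic data, the resulting integral is expanded by resolving singularities jointly in $(x,\varepsilon)$.

## 3. Linear coordinates for rough paths

### 3.1. Two known facts

Let $V$ be a finite-dimensional space. Let $\mathfrak g(V)=\mathfrak g_1\oplus\dots\oplus\mathfrak g_N$ be the free step-$N$ nilpotent Lie algebra, viewed inside the truncated tensor algebra. For $[p]=N$, a weakly geometric $p$-rough path is a continuous multiplicative functional $x_{s,t}\in\exp\mathfrak g(V)$ of finite $p$-variation for the Carnot–Carathéodory norm. This norm is subadditive and comparable with $\max_k|(\log x)^k|^{1/k}$. A linear map $L$ acts on level $k$ by $L^{\otimes k}$.

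We use the following facts about RDEs [FV, Chapters 10–12].

**(R)** For $C_b^\infty$ coefficients, the equation $dy=\sigma(y)\,dx+b(y)\,dt$ has a unique solution. The map from the initial point to $y\in C^{p\text{-var}}$ is $C^\infty$, and its derivatives solve the formally differentiated equations. The variation of $y$ and each of these derivatives are bounded in terms of $\|x\|_{p\text{-var}}$ and finitely many $C^j$ norms of the coefficients. Replacing $x$ by $Lx$ has the same effect as replacing $\sigma$ by $\sigma L$.

Fix an orthonormal basis $(e_i)$ of $\mathcal H$, and identify $w$ with the sequence $w_i=\langle e_i,w\rangle$. A polynomial in finitely many coordinates is called *cylindrical*. For a separable Banach space $B$, let $\mathcal P_k(B)$ be the closure in $L^2(\mu;B)$ of the cylindrical polynomials of degree at most $k$. We use Borell's inequality ([Bo], [LT, Section 3.2]).

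**(B)** On $\mathcal P_k(B)$, all $L^r$ norms with $1\le r<\infty$ are equivalent, and $\|Z\|_{L^r}\le C_kr^{k/2}\|Z\|_{L^2}$ for $r\ge2$. Each chaos component of $Z$ has $L^2$ norm at most $C_k\|Z\|_{L^2}$. The constants do not depend on $B$.

### 3.2. Coordinates and smoothness of the Itô map

The next construction is the dyadic scheme of Lyons–Victoir [LV], with its free parameters used as coordinates. Closely related parametrizations appear in [TZ, BZ]. For other approaches to differentiation in a rough path or a model, see [GL, Ka].

Fix $p\in(N,N+1)$ and an increasing homeomorphism $v$ of $[0,1]$. Call an interval $I$ *dyadic* if $v(I)$ is a dyadic interval, and let $|I|$ be the length of $v(I)$. Write $I_-,I_+$ for its two dyadic halves.

Let $B_k(V)$ be the space of families $z^k=(z^k_*,(z_I^k)_I)$ in $\mathfrak g_k$ such that $|I|^{-k/p}|z_I^k|\to0$ as $|I|\to0$. With the norm $|z_*^k|+\sup_I|I|^{-k/p}|z^k_I|$, it is a separable Banach space. Put $B(V)=\bigoplus_kB_k(V)$.

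**Lemma 3.1.** *For each $z\in B(V)$ there is a unique weakly geometric $p$-rough path $x=\mathbf x(z)$ such that*

$$\log x_{0,1}=z_*,\qquad \log x_{I_-}-\log x_{I_+}=z_I\quad\text{for every dyadic }I.\tag{3.1}$$

*Its $p$-variation is bounded on bounded sets of $z$, and $\mathbf x(Lz)=L\mathbf x(z)$ for every linear map $L$.*

*Proof.* Write $\ell_I=\log x_I$. By the Baker–Campbell–Hausdorff formula, Chen's identity reads $\ell^k_I=\ell^k_{I_-}+\ell^k_{I_+}+q_k$. Here $q_k$ is a combination of brackets of lower-level components of $\ell_{I_\pm}$ whose levels add up to $k$. Hence (3.1) forces

$$\ell^k_{I_\mp}=\tfrac12\big(\ell_I^k-q_k\pm z_I^k\big).$$

This recursion determines every $\ell_I$, and it commutes with linear maps.

Put $M_k(j)=\max_{|I|=2^{-j}}|I|^{-k/p}|\ell_I^k|$. If $M_1,\dots,M_{k-1}$ are bounded, then

$$M_k(j+1)\le2^{k/p-1}M_k(j)+C.$$

Since $k<p$, the sequence $M_k$ is bounded too. By induction, all $M_k$ are bounded in terms of $\|z\|$.

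An interval $[s,t]$ with dyadic endpoints is a union of nonoverlapping dyadic intervals, with at most two of each length. Subadditivity gives $\|x_{s,t}\|\le C(v(t)-v(s))^{1/p}$. Thus $x$ has a unique continuous extension, which has the stated properties. ∎

Let $\mathbb B=\mathbb R\times B(\mathbb R^d)$. For $\zeta=(\varepsilon,z)\in\mathbb B$, let $\Phi(\zeta)$ be the solution of

$$dy=\sigma(y)\,d\mathbf x(z)+\beta(\varepsilon,y)\,dt,\qquad y_0=0.$$

**Proposition 3.2.** *The map $\Phi:\mathbb B\to C_0^{p\text{-var}}(\mathbb R^n)$ is $C^\infty$. It is real-analytic near $\zeta_0=(0,z_0)$ if $\sigma$ and $\beta$ are real-analytic near the points $\Phi(\zeta_0)_t$ and $(0,\Phi(\zeta_0)_t)$, $t\in[0,1]$.*

*Proof.* We move the dependence on the rough path into the coefficients. Take $\zeta_i=(\varepsilon_i,z_i)$ for $0\le i\le r$. Let $\hat V=(\mathbb R^d)^{r+1}$, with inclusions $\iota_0,\dots,\iota_r$. For $\lambda\in\mathbb R^r$ put

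$$L_\lambda(\xi_0,\dots,\xi_r)=\xi_0+\sum_{i\ge1}\lambda_i\xi_i.$$

Define linear maps $\theta_i:\mathfrak g_k(\mathbb R^d)\to\mathfrak g_k(\hat V)$ by

$$\theta_i=\frac1k\frac d{ds}\Big|_{s=0}(\iota_0+s\iota_i)^{\otimes k}.$$

Since $L_\lambda(\iota_0+s\iota_i)=(1+s\lambda_i)\mathrm{Id}$, we have $L_\lambda^{\otimes k}\theta_i=\lambda_i\mathrm{Id}$. Therefore $\hat z=\iota_0z_0+\sum_i\theta_iz_i\in B(\hat V)$ satisfies $L_\lambda\hat z=z_0+\sum_i\lambda_iz_i$. By Lemma 3.1, $\Phi(\zeta_0+\sum_i\lambda_i\zeta_i)$ solves

$$dy=\sigma(y)L_\lambda\,d\mathbf x(\hat z)+\beta\Big(\varepsilon_0+\sum_i\lambda_i\varepsilon_i,\,y\Big)dt.\tag{3.2}$$

The driver in (3.2) does not depend on $\lambda$. Adjoin $\lambda$ as a constant state variable, cut off the coefficients for large $\lambda$, and apply (R). It follows that $\Phi$ is smooth on every finite-dimensional affine subspace. Its $r$th mixed directional derivatives are therefore multilinear. By (R), they are bounded uniformly for $\zeta_0$ in a bounded set and $\|\zeta_1\|,\dots,\|\zeta_r\|\le1$. Taylor's formula in one further direction now gives Fréchet differentiability of every order.

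For analyticity, take $r=1$ and $\|\zeta_1\|\le1$. Extend $\sigma,\beta$ holomorphically near the compact trajectory of $\Phi(\zeta_0)$, and cut them off smoothly outside a smaller complex neighborhood. Then (3.2) makes sense in $\mathbb C^n$ for complex $\lambda$.

By (R), there is $r_0>0$, independent of $\zeta_1$, such that for $|\lambda|\le r_0$ the solution stays in the region where the coefficients are holomorphic. For such $\lambda$, $\partial_{\bar\lambda}y$ solves a homogeneous linear RDE with zero initial value, so it vanishes. Thus $\lambda\mapsto\Phi(\zeta_0+\lambda\zeta_1)$ extends holomorphically to $|\lambda|<r_0$, with a bound independent of $\zeta_1$. Cauchy's estimates show that the Taylor series of $\Phi$ converges to $\Phi$ on a ball about $\zeta_0$. ∎

### 3.3. Coordinates of a polynomial rough path

From now on, fix $p$ with $p_0<p<\min(p',N+1)$.

**Lemma 3.3.** *One can choose $v$ so that $X=\mathbf x(Z)$ almost surely, with $Z^k\in\mathcal P_k(B_k(\mathbb R^d))$.*

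*Proof.* The finite random variable $\|X^k\|_{p_0/k\text{-var}}$ is an increasing limit of seminorms $S_j$ of finite-dimensional vectors with entries in $\mathcal P_k$. By (B) and the Paley–Zygmund inequality, $\mu(S_j\ge\|S_j\|_{L^2}/2)$ is bounded below uniformly in $j$. Hence $\|S_j\|_{L^2}$ is bounded, and the limit has all moments.

The function $\omega(t)=\mathbb E\|X\|^{p_0}_{p_0\text{-var};[0,t]}$ is thus finite, continuous and nondecreasing. Put $v(t)=(t+\omega(t))/(1+\omega(1))$. Superadditivity of the variation gives

$$\mathbb E|X^k_{s,t}|^{p_0/k}\le C(v(t)-v(s)).$$

Define $Z$ by (3.1) with $x=X$. Then $Z_I^k$ has entries in $\mathcal P_k$, and (B) gives $\|Z^k_I\|_{L^r}\le C_r|I|^{k/p_0}$. For large $r$,

$$\mathbb E\sum_I\big(|I|^{-k/p}|Z_I^k|\big)^r\le C\sum_j2^j\,2^{-jkr(1/p_0-1/p)}<\infty.$$

So $Z^k$ is the limit in $L^2(\mu;B_k)$ of its finite truncations. Uniqueness in Lemma 3.1 gives $X=\mathbf x(Z)$. ∎

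**Remark 3.4.** Let $H\in(0,1)$, let $p>1/H$ be a noninteger, and take $N=[p]$ and $v(t)=t$. By the last estimate, the first-level coordinates $Z^1$ of fBM belong to $B_1$. Then $\mathbf x(Z^1,0,\dots,0)$ is a polynomial rough path above fBM. Indeed, its entries at dyadic times are polynomials of the right degree by the recursion, and $\mathcal P_k$ is closed under almost sure limits.

We now adjoin the constant $1\in\mathbb R$ to $Z^1$, and put $Z_\varepsilon=(\varepsilon^kZ^k)_{k\le N}\in\mathbb B$. The first component of $Z_\varepsilon$ is then $\varepsilon$. Lemma 3.1 with $L=\varepsilon\,\mathrm{Id}$ gives

$$Y^\varepsilon=\Phi(Z_\varepsilon).\tag{3.3}$$

## 4. Shifts of Wiener polynomials

Cylindrical approximation combined with hypercontractivity is the method behind large deviations for Wiener chaos; see [HW] and the graded framework of [ChF]. We need a conditional version of it.

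Let $\mathrm{Pol}_j(B)$ be the completion of the cylindrical homogeneous polynomials $\mathcal H\to B$ of degree $j$, for the supremum norm on the unit ball.

**Lemma 4.1.** *For $T\in\mathcal P_k(B)$ there are $T_i\in\mathcal P_i(\mathrm{Pol}_{k-i}(B))$, $0\le i\le k$, depending linearly and continuously on $T$, such that for every $h\in\mathcal H$ and $\varepsilon>0$,*

$$\varepsilon^kT(w+h/\varepsilon)=\sum_{i=0}^k\varepsilon^iT_i(w)(h)\quad\text{almost surely}.$$

*Proof.* For cylindrical $T$, let $T_i(w)$ be the homogeneous part of degree $k-i$ of $h\mapsto T(w+h)$. Its norm is at most $C_k\sup_{|h|\le1}\|T(w+h)\|$.

Suppose first that $T$ lies in the $j$th chaos. With an independent copy $w'$ of $w$, Mehler's formula and the Cameron–Martin formula give

$$T(w+h)=2^{j/2}\,\mathbb E'\Big[T\Big(\frac{w+w'}{\sqrt2}\Big)e^{\langle h,w'\rangle-|h|^2/2}\Big].$$

By the Cauchy–Schwarz inequality,

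$$\mathbb E\sup_{|h|\le1}\|T(w+h)\|^2\le2^je\,\mathbb E\|T\|^2.$$

Together with (B), this gives $\|T_i\|_{L^2}\le C_k\|T\|_{L^2}$ for every cylindrical $T$. We extend by continuity. The identity persists because Cameron–Martin shifts preserve convergence in probability. ∎

Apply the lemma to each $Z^k$. The polynomials $Z_0^k$ are nonrandom. Put

$$\mathsf z(h)=(Z_0^k(h))_k,\qquad \mathsf z_1(h)=(\mathbb EZ_1^k(h))_k.$$

For every $\ell\in\mathbb B^*$ and $h\in\mathcal H$, almost surely,

$$\ell\big((Z_1^k(w)(h))_k\big)=\ell(\mathsf z_1(h))+\langle\nabla(\ell\circ\mathsf z)(h),w\rangle.\tag{4.1}$$

This is immediate for cylindrical $Z$, and it passes to the limit.

Write $f=F\circ\Phi$ and $g=G\circ\Phi$. By (3.3), Lemma 4.1 and (4.1), the limits in Section 2.1 exist, and

$$\Psi(h)=\Phi(\mathsf z(h)),\qquad \Lambda_1(h)=\nabla f(\mathsf z(h))[\mathsf z_1(h)].$$

Let $P$ be the orthogonal projection onto $E=\mathrm{span}(e_1,\dots,e_D)$, and let $Q=\mathrm{Id}-P$. On every ball, $\mathsf z$ and its derivatives are uniform limits of cylindrical polynomials and their derivatives. Hence $\mathsf z$ is weakly continuous on balls and maps closed balls to compact sets. Also, uniformly on balls,

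$$\|\nabla\mathsf z(h)Q\|+\|\nabla^2\mathsf z(h)[Q\,\cdot,Q\,\cdot]\|\longrightarrow0\qquad(D\to\infty).\tag{4.2}$$

Split $w=Pw+w^\perp$. Every $T\in\mathcal P_i(B)$ has a finite expansion in orthonormal Hermite polynomials,

$$T=\sum_{|\alpha|\le i}H_\alpha(Pw)\,T^{(\alpha)}(w^\perp),\qquad T^{(\alpha)}=\mathbb E[TH_\alpha(Pw)\mid w^\perp]\in\mathcal P_{i-|\alpha|}(B).$$

We can therefore set $Pw=0$, by defining $T^\circ=\sum_\alpha H_\alpha(0)T^{(\alpha)}$. For fixed $D$, the map $T\mapsto T^\circ$ is continuous. Define the following functions of $w^\perp$:

$$\mathcal Z(t,h)=\Big(\sum_{i=0}^kt^i(Z_i^k)^\circ(h)\Big)_{k\le N},\qquad \rho=1+\sum_{k=1}^N\sum_{i=1}^k\|(Z_i^k)^\circ\|^{1/i}.$$

For cylindrical $Z$ we have $\mathcal Z(\varepsilon,h)=Z_\varepsilon(w^\perp+h/\varepsilon)$. By approximation, for $\varepsilon>0$, $x\in E$ and $y\in E^\perp$, almost surely,

$$Z_\varepsilon(w)=\mathcal Z(\varepsilon,\varepsilon Pw;w^\perp),\qquad \mathcal Z(\varepsilon,x;w^\perp+y/\varepsilon)=\mathcal Z(\varepsilon,x+y;w^\perp).\tag{4.3}$$

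We have $\mathcal Z(0,h)=\mathsf z(h)$. Since $\|(Z_i^k)^\circ\|\le\rho^i$ for $i\ge1$,

$$\|\partial_t^j\nabla_h^l\mathcal Z(t,h)\|\le C_R\,\rho^j\qquad(|h|\le R,\ 0\le t\rho\le1).\tag{4.4}$$

The constant $C_R$ does not depend on $D$.

**Lemma 4.2.** *For every $\kappa>0$, we have $\mathbb Ee^{\kappa\rho^2}<\infty$ for all sufficiently large $D$.*

*Proof.* Let $T=Z_i^k$ with $i\ge1$. Write $T^\circ=T'+T''$, where $T'=\mathbb E[T\mid w^\perp]-\mathbb ET$. The Hermite expansion shows that $T''$ has degree at most $i-1$.

If $T$ is cylindrical, then $T'=0$ for large $D$. Conditional expectation is a contraction, so in general $\|T'\|_{L^2}\to0$ as $D\to\infty$. By (B), for integers $j\ge1$,

$$\mathbb E\|T'\|^{2j/i}\le\big(Cj\,\|T'\|_{L^2}^{2/i}\big)^j,\qquad \mathbb E\|T''\|^{2j/i}\le\big(C(D)\,j^{1-1/i}\big)^j,$$

where $C$ is independent of $D$.

Now sum the exponential series. The variable $\|T''\|^{2/i}$ has all exponential moments. The variable $\|T'\|^{2/i}$ has any prescribed exponential moment once $D$ is large. Hölder's inequality completes the proof. ∎

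## 5. Reduction to finite dimensions

We prove Theorem 2.1. We may assume that $f\ge0$ and $|g|\le1$. Put $u=f\circ\mathsf z$, so that $\Lambda(h)=u(h)+|h|^2/2$.

The function $u$ is weakly continuous on balls. Every minimizing sequence for $\Lambda$ is bounded, so it has a subsequence converging weakly to a minimizer. The norms converge along that subsequence, so the convergence is strong. Thus $K$ is nonempty and compact, and $\Lambda$ is bounded away from $a$ outside every neighborhood of $K$.

### 5.1. Choice of the subspace

The order of the following choices matters: $D$ is chosen last.

Choose $\eta_0>0$ so that, on the $2\eta_0$-neighborhood of $\mathsf z(K)$, the functions $f,g$ have the assumed regularity and $\nabla f,\nabla^2f$ are bounded. Choose $r\in(0,1)$ so that $\mathsf z$ maps

$$K'=\{h:\operatorname{dist}(h,K)\le3r\}$$

into the $\eta_0$-neighborhood of $\mathsf z(K)$. Choose $\delta\in(0,1)$ so that $\Lambda(h)\ge a+3\delta$ whenever $\operatorname{dist}(h,K)\ge r$. Choose $R$ so that $R^2/2\ge a+2$ and $K'\subset\{|h|\le R\}$.

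The set $\mathsf z(\{|h|\le R\})$ is compact and $f$ is continuous. By (4.4), there is $\eta\in(0,1]$, independent of $D$, such that

$$\|\mathcal Z(t,h)-\mathsf z(h)\|<\eta_0,\qquad |f(\mathcal Z(t,h))-u(h)|\le\delta\qquad(|h|\le R,\ 0\le t\rho\le\eta).\tag{5.1}$$

The chain rule then gives a constant $C_1$, also independent of $D$, such that

$$|\partial_t^2f(\mathcal Z(t,h))|\le C_1\rho^2\qquad(h\in K',\ 0\le t\rho\le\eta).\tag{5.2}$$

Set $\kappa=2C_1+(2a+4)/\eta^2$. By Lemma 4.2, the compactness of $K$ and (4.2), we can fix $D$ so that $\mathbb Ee^{\kappa\rho^2}<\infty$ and

$$\sup_K|Qh|\le r/4,\qquad \sup_{K'}|Q\nabla u|\le r/4,\qquad \sup_{K'}\|Q\nabla^2u\,Q\|\le1/2.\tag{5.3}$$

In particular,

$$\mu(\varepsilon\rho>\eta)\le Ce^{-(2a+4)/\varepsilon^2}.\tag{5.4}$$

Let $U=\{x\in E:\operatorname{dist}(x,PK)<r\}$. If $\operatorname{dist}(x,PK)<2r$, $y\in E^\perp$ and $|y|\le r/2$, then $x+y\in K'$. By (5.3), the map $y\mapsto-Q\nabla u(x+y)$ is a contraction of this ball in $E^\perp$. Let $y(x)$ be its fixed point, and put $\gamma(x)=x+y(x)$. Then

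$$Q\nabla\Lambda(\gamma(x))=0.\tag{5.5}$$

By the implicit function theorem, $\gamma$ is $C^{m+2}$, and it is analytic if $f$ is. Each $h\in K$ is a critical point of $\Lambda$ with $|Qh|\le r/4$, so $h=\gamma(Ph)$.

Put $f_0=\Lambda\circ\gamma$ and $f_1=\Lambda_1\circ\gamma$. The minimum of $f_0$ is $a$, and it is attained exactly on $PK$. By (5.5), $\nabla f_0=(\nabla\Lambda)\circ\gamma$. Hence $f_0$ is $C^{m+3}$, while $f_1$ is $C^{m+2}$, and

$$\nabla^2\Lambda(\gamma(x))\,\nabla\gamma(x)=\nabla^2f_0(x).$$

If $\nabla^2\Lambda(\gamma(x))\,h=0$, then $h-\nabla\gamma(x)Ph$ lies in $E^\perp$ and is annihilated by $Q\nabla^2\Lambda(\gamma(x))$. By (5.3), it is zero. Consequently,

$$\nabla\gamma(x):\ker\nabla^2f_0(x)\longrightarrow\ker\nabla^2\Lambda(\gamma(x))\quad\text{is an isomorphism}.\tag{5.6}$$

In particular, $\nu\le D$.

### 5.2. Localization

By (4.3) and the independence of $Pw$ and $w^\perp$,

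$$J(\varepsilon)=(2\pi\varepsilon^2)^{-D/2}\int_E\mathcal J(\varepsilon,x)\,dx,\qquad \mathcal J(\varepsilon,x)=e^{-|x|^2/2\varepsilon^2}\,\mathbb E\big[(ge^{-f/\varepsilon^2})(\mathcal Z(\varepsilon,x))\big].$$

The region $|x|>R$ contributes $O(e^{-(a+1)/\varepsilon^2})$. If $|x|\le R$ and $x\notin U$, then $\operatorname{dist}(x,K)\ge r$, and (5.1) gives

$$|\mathcal J(\varepsilon,x)|\le e^{-(a+2\delta)/\varepsilon^2}+\mu(\varepsilon\rho>\eta).$$

So $E\setminus U$ contributes $O(e^{-(a+\delta)/\varepsilon^2})$ to $J(\varepsilon)$.

For $x\in U$, write $h=\gamma(x)$ and $y=y(x)$. The Cameron–Martin formula and (4.3) give

$$\mathcal J(\varepsilon,x)=e^{-|h|^2/2\varepsilon^2}\,\mathbb E\big[(ge^{-f/\varepsilon^2})(\mathcal Z(\varepsilon,h))\,e^{-\langle y,w\rangle/\varepsilon}\big].\tag{5.7}$$

By the Cauchy–Schwarz inequality and (5.4), the event $\{\varepsilon\rho>\eta\}$ contributes at most

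$$e^{|y|^2/2\varepsilon^2}\mu(\varepsilon\rho>\eta)^{1/2}\le Ce^{-(a+1)/\varepsilon^2}.$$

### 5.3. Expansion of the amplitude

For $0\le t\rho\le\eta$, put $\varphi(t)=f(\mathcal Z(t,h))$. Taylor's formula gives

$$\varphi(t)=u(h)+t\varphi'(0)+t^2S(t,x),\qquad S(t,x)=\int_0^1(1-s)\varphi''(st)\,ds.$$

By (5.2), $|S|\le C_1\rho^2$. Setting $Pw=0$ in (4.1) and using (5.5), we obtain

$$\varphi'(0)=\Lambda_1(h)+\langle Q\nabla u(h),w\rangle=f_1(x)-\langle y,w\rangle.$$

The random terms of order $1/\varepsilon$ in (5.7) therefore cancel. The event $\{\varepsilon\rho\le\eta\}$ contributes exactly

$$e^{-f_0(x)/\varepsilon^2-f_1(x)/\varepsilon}\;\mathbb E\big[\mathbf 1_{\{\varepsilon\rho\le\eta\}}\Theta(\varepsilon,x)\big],\qquad \Theta(t,x)=g(\mathcal Z(t,\gamma(x)))\,e^{-S(t,x)}.$$

The derivatives of $f$ and $g$ allowed by (A2) are bounded near the compact set $\mathsf z(\gamma(\overline U))$. By (4.4), there is $\eta_m\in(0,\eta]$ such that, for $x\in\overline U$, $0\le t\rho\le\eta_m$ and $j+l\le m+1$,

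$$\|\partial_t^j\nabla_x^l\Theta(t,x)\|\le C\rho^{3(m+1)}e^{C_1\rho^2}.\tag{5.8}$$

The right side is integrable. Its integral over $\{\varepsilon\rho>\eta_m\}$ is $O(\varepsilon^\infty)$, that is, $O(\varepsilon^M)$ for every $M$. On $\{\eta_m<\varepsilon\rho\le\eta\}$ we still have $|\Theta(\varepsilon,x)|\le e^{C_1\rho^2}$.

Taylor's formula on $\{\varepsilon\rho\le\eta_m\}$ now yields, uniformly in $x$,

$$\mathbb E\big[\mathbf 1_{\{\varepsilon\rho\le\eta\}}\Theta(\varepsilon,x)\big]=\sum_{j=0}^m\varepsilon^ja_j(x)+O(\varepsilon^{m+1}),\qquad a_j(x)=\frac1{j!}\,\mathbb E\,\partial_t^j\Theta(0,x).$$

By (5.8) and dominated convergence, $a_j$ is $C^{m+1-j}$. Also,

$$a_0(x)=G(\Psi(\gamma(x)))\,\mathbb Ee^{-S(0,x)}.$$

Finally, $f_0<a+\delta/2$ on a nonempty open subset of $U$, and $f_1$ is bounded. The errors of Section 5.2 can thus be absorbed in the error term of (2.1). If $F,G$ are $C^\infty$, only $\eta_m$ and the error constants depend on $m$. This proves Theorem 2.1. ∎

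**Remark 5.1.** Suppose that $\sigma,\beta$ are merely smooth, and that the deterministic RDE defining $\Phi(\mathsf z(h))$ does not explode for any $h\in\mathcal H$. Restrict the expectation $J(\varepsilon)$ to the event that (1.1) does not explode.

Near each point of $\mathsf z(\mathcal H)$, $\Phi$ agrees with the solution map for suitably cut-off coefficients, so Proposition 3.2 applies there. After normalizing $F\ge0$, set $f=g=0$ wherever the solution explodes. Away from $\mathsf z(\mathcal H)$, the proof above uses only the measurability of $f,g$ and the bounds $f\ge0$, $|g|\le1$. All the results of Section 2 therefore remain valid.

## 6. Proof of the Laplace approximation

### 6.1. An analytic phase depending on the parameter

**Proposition 6.1.** *Let $W\subset\mathbb R^e$ be an open ball, and let $W_0\subset W$ be compact. Let $\phi$ be real-analytic near $\overline W\times\{0\}$, and put $\mathfrak m(\varepsilon)=\min_{\overline W}\phi(\cdot,\varepsilon)$. There is an integer $q\ge1$ such that $\mathfrak m$ is a convergent power series in $\varepsilon^{1/q}$ for small $\varepsilon\ge0$. Moreover, for every smooth $b$ supported in $W_0\times\mathbb R$, there is an asymptotic expansion*

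$$\int_Wb(\xi,\varepsilon)\,e^{-(\phi(\xi,\varepsilon)-\mathfrak m(\varepsilon))/\varepsilon^2}d\xi\sim\sum_{j\ge0}\ \sum_{l=0}^{(e-1)^+}c_{j,l}\,\varepsilon^{j/q}(\log\varepsilon)^l.$$

We use three known facts.

1. A continuous subanalytic function on $[0,\varepsilon_0]$ is a convergent power series in some $\varepsilon^{1/q}$ near $0$ [BM].
2. Let $A\not\equiv0$ be analytic near a point. On some neighborhood $\Omega$ of that point there is a proper analytic map $\pi$ from a manifold to $\Omega$, which is an isomorphism over $\{A\ne0\}$, such that $A\circ\pi$ is locally a monomial times a nonvanishing function. This is Hironaka's theorem in the form given in [At].
3. If two analytic germs and their difference are each a monomial times a nonvanishing germ, then one of the first two monomials divides the other [BM, Lemma 4.7].

*Proof.* The case $e=0$ is Taylor's formula, so let $e\ge1$. The function $\mathfrak m$ is continuous and subanalytic. By fact 1, for some $q_0$,

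$$\psi(\xi,t)=\phi(\xi,t^{q_0})-\mathfrak m(t^{q_0})\qquad(t\ge0)$$

extends analytically across $t=0$. It is nonnegative for $\xi\in\overline W$ and small $t\ge0$.

If $\psi\equiv0$, Taylor's formula again suffices. Otherwise $A=t\psi(\psi-t^{2q_0})$ is not identically zero, since $\min_\xi\psi(\xi,t)=0$. By a partition of unity, it is enough to expand

$$I(t)=\int b(\xi,t)\,e^{-\psi(\xi,t)/t^{2q_0}}d\xi$$

for smooth $b$ with compact support in a set $\Omega\subset W\times\mathbb R$ given by fact 2.

*Step 1: the integrand becomes smooth.* Cover the compact set $\pi^{-1}(\operatorname{supp}b\cap\{t=0\})$ by finitely many monomializing charts, centered at distinct points of that set. Take a subordinate partition of unity whose sum is one near that set. After shrinking the support of $b$ in $t$, the sum is one on $\pi^{-1}(\operatorname{supp}b)$.

In each chart, every factor of $A\circ\pi$ is a monomial times a nonvanishing function. Absorb the nonvanishing factor of $t$ into one coordinate, and split the chart into orthants. After reflections, each orthant on which $t>0$ is the positive orthant. On it, by fact 3,

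$$t=y^\kappa,\qquad \psi/t^{2q_0}=\omega(y)\,y^{\pm\tau}.$$

Here $\kappa\ne0$ and $\tau$ are multi-indices with nonnegative entries, and $\omega$ is analytic and strictly positive.

For either sign, $\exp(-\omega y^{\pm\tau})$ is smooth on the closed orthant. For the minus sign, this is because $s\mapsto e^{-1/s}$ is smooth on $[0,\infty)$. The Jacobian of $\pi$ has constant sign on the open orthant, so its absolute value is smooth up to the boundary too.

*Step 2: Mellin inversion.* For $\operatorname{Re}s\ge0$, the transform $\mathcal M(s)=\int_0^\infty t^sI(t)\,dt$ is therefore a finite sum of integrals

$$\int_{[0,\infty)^{e+1}}y^{s\kappa}\,\mathcal B(y)\,dy,\qquad \mathcal B\in C_c^\infty([0,\infty)^{e+1}).\tag{6.1}$$

Integrate by parts $j$ times in each $y_i$ with $\kappa_i>0$. This produces the denominators $(s\kappa_i+1)\cdots(s\kappa_i+j)$.

Since $j$ is arbitrary, $\mathcal M$ extends meromorphically to $\mathbb C$, and it decays faster than every power of $|\operatorname{Im}s|$ in vertical strips. Its poles have order at most $e+1$. They are negative rationals with a common denominator independent of $b$.

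Apply Mellin inversion and move the contour to the left. A pole $s_0$ of order $l+1$ contributes $t^{-s_0-1}$ times a polynomial of degree $l$ in $\log t$. No negative powers of $t$ occur, since $I$ is bounded. This proves the expansion with $l\le e$.

*Step 3: there is no pole of order $e+1$.* In (6.1), such a pole at $s_0$ requires every $\kappa_i$ to be positive and every $s_0\kappa_i$ to be a negative integer. Its leading coefficient is a multiple of the coefficient of $(y_1\cdots y_{e+1})^{-1}$ in the formal expansion of $y^{s_0\kappa}\mathcal B$ at the origin. We show that this coefficient vanishes.

At the origin of such a chart, $e+1$ branches of $\{t=0\}$ meet. In any chart, this can happen only at the center. So this point lies in no other chart, and the partition function of its chart equals one near it.

If $\psi/t^{2q_0}=\omega y^{-\tau}$ with $\tau\ne0$, then all derivatives of $\mathcal B$ vanish at the origin, and we are done.

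Otherwise $\psi/t^{2q_0}$ is analytic at $y=0$. Replace $b$ and the exponential function by Taylor polynomials of high degree at the relevant points. This does not change the coefficient in question. The form $y^{s_0\kappa}\mathcal B\,dy$ becomes

$$\pm\,\pi^*\big(t^{s_1}b_*(\xi,t)\,d\xi_1\wedge\dots\wedge d\xi_e\wedge dt\big),$$

where $s_1\in s_0+\mathbb Z$ and $b_*$ is analytic near $\pi(0)$.

Let $\tilde b$ be an analytic primitive of $b_*$ in $\xi_1$. Up to sign, the last form is the exterior derivative of

$$\pi^*\big(t^{s_1}\tilde b\,d\xi_2\wedge\dots\wedge d\xi_e\wedge dt\big).$$

Since $s_1\kappa\in\mathbb Z^{e+1}$, this form has Laurent series as coefficients. The derivative of a Laurent series in $y_i$ has no term in $y_i^{-1}$. Hence the coefficient vanishes, and $l\le e-1$. ∎

### 6.2. Proof of Theorem 2.2

By Proposition 3.2, $f$ is analytic near $\mathsf z(K)$. So in Section 5 we may take $\gamma,f_0,f_1$ analytic and all $a_j$ smooth. Put

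$$\phi(x,\varepsilon)=f_0(x)+\varepsilon f_1(x),\qquad \mathfrak m(\varepsilon)=\min_{\overline U}\phi(\cdot,\varepsilon).$$

The minimizers of $\phi(\cdot,\varepsilon)$ approach $PK$ as $\varepsilon\searrow0$. Evaluating at these minimizers for the lower bound, and on $PK$ for the upper bound, gives

$$\mathfrak m(\varepsilon)=a+c\varepsilon+o(\varepsilon).\tag{6.2}$$

Near $x_0\in PK$, write $x=x_0+(\xi,\zeta)$, with $\xi$ in $\ker\nabla^2f_0(x_0)$ and $\zeta$ orthogonal to it. By (5.6), this kernel has dimension $e\le\nu$.

On a suitably small product of balls $\overline W\times\overline{W'}$, and for small $\varepsilon$, the function $\phi$ is uniformly convex in $\zeta$. It has an interior minimum point in $\zeta$, which depends analytically on $(\xi,\varepsilon)$. Let $\tilde\phi(\xi,\varepsilon)$ be the minimum value.

Cover $PK$ by finitely many such products. Take subordinate cut-off functions $\chi_i$ whose sum is one near $PK$. The remaining part of (2.1) is $O(e^{-(a+\delta')/\varepsilon^2})$ for some $\delta'>0$.

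Apply the ordinary nondegenerate Laplace method in $\zeta$, with parameters $(\xi,\varepsilon)$ and large parameter $\varepsilon^{-2}$. Uniformly in $\xi$,

$$\int\chi_ia_j\,e^{-\phi/\varepsilon^2}d\zeta\sim\varepsilon^{D-e}e^{-\tilde\phi(\xi,\varepsilon)/\varepsilon^2}\sum_{l\ge0}\varepsilon^{2l}b_l(\xi,\varepsilon).$$

The functions $b_l$ are smooth and are supported, in $\xi$, in a fixed compact subset of $W$.

Let $\mathfrak m_i(\varepsilon)$ be the minimum of $\phi$ on the $i$th closed product. By Proposition 6.1, that product contributes $\varepsilon^{-e}e^{-\mathfrak m_i/\varepsilon^2}$ times an expansion in $\varepsilon^{j/q}(\log\varepsilon)^l$, with $j\ge0$ and $l\le(e-1)^+$. All remainders, including the one in (2.1), are bounded by $e^{-\mathfrak m/\varepsilon^2}$ times an arbitrarily high power of $\varepsilon$, provided we expand far enough.

Choose a common $q$. For small $\varepsilon$, the finitely many series $\mathfrak m_i$ are totally ordered, and the smallest is $\mathfrak m$. Each factor $e^{-(\mathfrak m_i-\mathfrak m)/\varepsilon^2}$ is either $O(\varepsilon^\infty)$ or a convergent power series in $\varepsilon^{1/q}$. By (6.2),

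$$-\frac{\mathfrak m(\varepsilon)}{\varepsilon^2}=-\frac a{\varepsilon^2}-\frac c\varepsilon+\sum_{j=1}^{q-1}c_j\varepsilon^{-j/q}+\big(\text{a convergent power series in }\varepsilon^{1/q}\big).$$

Summing the contributions proves (2.2). The function $\mathfrak m$ does not involve $G$, and it equals $a$ for small $\varepsilon$ if $\Lambda_1=0$ near $K$.

Finally, suppose that $G>0$ on $\Psi(K)$. Then the amplitude in (2.1) is bounded below by a positive constant near $PK$, for small $\varepsilon$. On the ball of radius $\varepsilon$ about a minimizer of $\phi(\cdot,\varepsilon)$, we have $\phi\le\mathfrak m+C\varepsilon^2$. Hence $J(\varepsilon)\ge C^{-1}e^{-\mathfrak m(\varepsilon)/\varepsilon^2}$. Comparing with (2.2) for $M=\nu$ proves the last assertion. ∎

### 6.3. Proof of Corollary 2.3

Since $\gamma\circ P$ is the identity on $K$, the set $PK$ is a smooth compact submanifold of $E$. By (5.6), $\nabla^2f_0$ is positive definite on its normal spaces.

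In a thin tubular neighborhood, write $x=x_0+\varepsilon\xi$, with $x_0\in PK$ and $\xi$ normal to $PK$. Then

$$\frac{f_0(x)}{\varepsilon^2}+\frac{f_1(x)}\varepsilon=\frac a{\varepsilon^2}+\frac{f_1(x_0)}\varepsilon+T,$$

where

$$T=\int_0^1\Big\{(1-s)\nabla^2f_0(x_0+s\varepsilon\xi)[\xi,\xi]+\nabla f_1(x_0+s\varepsilon\xi)[\xi]\Big\}ds.$$

In the tube, $T\ge C^{-1}|\xi|^2-C$. The first $m+1$ derivatives of $T$ in $\varepsilon$ are bounded by powers of $1+|\xi|$.

Expand $e^{-T}$, the functions $a_j$ and the Jacobian in $\varepsilon$, up to total order $m$. The remainder is bounded by $\varepsilon^{m+1}$ times a fixed integrable function of $\xi$. The change of variables contributes the factor $\varepsilon^{D-\nu}$, and the complement of the tube is exponentially negligible. Integrating in $\xi$ and transferring the integral from $PK$ to $K$ gives the result. ∎

## 7. Examples: optimality of the expansion

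Let $X$ be any polynomial lift of $d$-dimensional fBM, with any $H\in(0,1)$. Take $n=d$, $\sigma=\mathrm{Id}$, $G=1$ and $F(y)=\phi(y_1)-|y_1|^2/2$, where $y_1$ is the endpoint of the path. The value of fBM at time one is standard Gaussian. So, if $\beta=0$,

$$J(\varepsilon)=(2\pi\varepsilon^2)^{-d/2}\int_{\mathbb R^d}e^{-\phi(x)/\varepsilon^2}dx.$$

In this case $\nu$ is the largest nullity of $\nabla^2\phi$ at a minimizer. Thus every singularity that a finite-dimensional phase can have at its minimum already occurs for (1.1).

**Example 7.1 (the bound on the logarithm is attained).** Let $d\ge2$, $\beta=0$ and

$$\phi(x)=(x_1\cdots x_d)^2+\sum_ix_i^{2d+2}.$$

Then $\nu=d$. Put $\tau=\varepsilon^{1/(d+1)}$ and $x=\tau\xi$. The integral becomes

$$\tau^d\int\exp\Big(-\frac{(\xi_1\cdots\xi_d)^2}{\tau^2}-\sum_i\xi_i^{2d+2}\Big)d\xi\asymp\tau^{d+1}|\log\tau|^{d-1}.$$

Hence $J(\varepsilon)\asymp\varepsilon^{1-\nu}|\log\varepsilon|^{\nu-1}$.

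**Example 7.2 (fractional exponential factors occur).** Let $d=1$, $\phi(x)=x^4$, and $\beta(\varepsilon,y)=\varepsilon$ for $|\varepsilon|\le1$. Then $a=c=0$, and

$$J(\varepsilon)=(2\pi e\,\varepsilon^2)^{-1/2}\int e^{-(x^4-\varepsilon x)/\varepsilon^2}dx.$$

The substitution $x=\varepsilon^{1/3}\xi$ and the ordinary Laplace method give

$$J(\varepsilon)\sim(12e)^{-1/2}(4/\varepsilon)^{1/3}\exp\big(3\cdot4^{-4/3}\,\varepsilon^{-2/3}\big).$$

**Example 7.3 (smoothness does not suffice for Theorem 2.2).** Let $d=1$ and $\beta=0$. Let $\phi$ be smooth, equal to $e^{-1/x^2}$ near $0$, positive away from $0$, and equal to $x^2/2$ for large $|x|$.

As $\varepsilon\searrow0$, the integral of $e^{-\phi/\varepsilon^2}$ is asymptotic to the length of $\{\phi\le\varepsilon^2\}$, which is $2(2|\log\varepsilon|)^{-1/2}$. Therefore

$$J(\varepsilon)\sim\varepsilon^{-1}(\pi|\log\varepsilon|)^{-1/2}.$$

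No expansion (2.2) with a nonzero leading term has this behavior. Theorem 2.1 still applies.
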